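\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\DM}{\mathrm{DM}}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\id}{id}
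\newcommand{\ind}{\mathrel{\raise0.2ex\hbox{\ooalign{\hidewidth$\vert$\hidewidth\cr\raise-0.9ex\hbox{$\smile$}}}}}

\begin{document}

\title{The structure of random automorphisms of stable structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dougherty and Mycielski showed that countably many conjugacy classes cover almost all of $S_\infty$, in the sense of Christensen's Haar null sets. Darji, Elekes, Kalina, Kiss and Vidny\'anszky showed that this fails in $\aut(\Q,<)$, and asked for model theoretic conditions governing the random behaviour. We describe the non-Haar null conjugacy classes, in every dimension, for all stable $G$-finite $\omega$-categorical structures, and in particular for all $\omega$-stable $\omega$-categorical ones. There are countably many such classes and they cover almost every tuple. Among $\omega$-categorical NIP structures the condition is also necessary: countably many classes cover almost every pair of automorphisms if and only if the structure is stable and $G$-finite. We also prove a measure theoretic counterpart of the theorem of Kechris and Rosendal on ample generics: if in every dimension almost every tuple from a Polish group has a non-Haar null conjugacy class, then the group has the automatic continuity property.
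\end{abstract}

\maketitle

\section{Introduction}

The typical automorphisms of countable structures are well understood from the point of view of Baire category. Truss \cite{Truss92} found co-meagre conjugacy classes in several classical automorphism groups. Hodges, Hodkinson, Lascar and Shelah \cite{HHLS} used typical tuples of automorphisms to prove the small index property for $\omega$-stable $\omega$-categorical structures. Kechris and Rosendal \cite{KR} then built a general theory with two main parts. First, the existence of co-meagre classes is equivalent to amalgamation properties of the structure. Second, a Polish group with \emph{ample generics}, that is, with a co-meagre diagonal conjugacy class in every dimension, has the automatic continuity property.

The measure theoretic side of the subject is based on the following substitute for the sets of Haar measure zero.

\begin{definition}[Christensen, \cite{Chr}]
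A Borel subset $B$ of a Polish group $G$ is \emph{Haar null} if some Borel probability measure $\mu$ on $G$, called a \emph{witness}, satisfies $\mu(uBv)=0$ for all $u,v\in G$. Subsets of such Borel sets are also called Haar null.
\end{definition}

These sets form a translation invariant $\sigma$-ideal (see \cite{EN}), and ``almost every'' will refer to this ideal. Dougherty and Mycielski \cite{DM} determined the non-Haar null conjugacy classes of $S_\infty$: there are countably many, and almost every permutation lies in one of them. Darji, Elekes, Kalina, Kiss and Vidny\'anszky extended the resulting description of the orbits of a random permutation to all automorphism groups with finite algebraic closures \cite{auto}. On the level of conjugacy classes, however, they found a different picture. Both $\aut(\Q,<)$ \cite{autQ} and the automorphism group of the random graph \cite{autR} have continuum many non-Haar null classes. Each of these groups required its own argument, and they raised the following question (see \cite[Question 1.2]{autQ} and \cite[Problem 7.3]{auto}).

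\begin{question}\label{q:main}
Can the measure theoretic behaviour of the conjugacy classes of $\aut(M)$ be characterised by model theoretic properties of $M$?
\end{question}

In the introductions of \cite{auto,autQ} they also ask for measure theoretic analogues of the results linking large classes in every dimension to automatic continuity and related properties. We address both questions. A \emph{conjugacy class in $G^n$} will always mean an orbit of the diagonal action $g\cdot(f_1,\dots,f_n)=(gf_1g^{-1},\dots,gf_ng^{-1})$ of $G$.

\begin{definition}
A Polish group $G$ has the \emph{Dougherty--Mycielski property in dimension $n$}, or $\DM_n$, if there are countably many conjugacy classes in $G^n$ whose union is co-Haar null. It has \emph{ample randoms} if for every $n\ge1$ almost every element of $G^n$ has a non-Haar null conjugacy class.
\end{definition}

Clearly, a group with $\DM_n$ for every $n$ has ample randoms. We prove three theorems.

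\begin{itemize}
\item If $M$ is $\omega$-categorical, stable and $G$-finite, then $\aut(M)$ has $\DM_n$ for every $n$. Its non-Haar null classes are exactly those obtained from finitely generated partial automorphisms by a non-forking back-and-forth construction (Theorem \ref{t:stable}). This covers every $\omega$-stable $\omega$-categorical structure. The theorem of Dougherty and Mycielski is the case where $M$ is a pure set and $n=1$.
\item If $M$ is $\omega$-categorical and NIP, then $\aut(M)$ has $\DM_2$ if and only if $M$ is stable and $G$-finite (Theorem \ref{t:NIP}).
\item Every Polish group with ample randoms has the automatic continuity property (Theorem \ref{t:AC}).
\end{itemize}

Thus, within the NIP structures, the contrast between $S_\infty$ and $\aut(\Q,<)$ is explained by stability. This answers Question \ref{q:main} for the Dougherty--Mycielski property in all dimensions $n\ge2$ in that class. Our proof of necessity also applies to the random graph, but we do not know whether NIP can be omitted in general, or whether $\DM_1$ already implies stability for NIP structures.

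Section \ref{s:prel} contains the background and two criteria for a set to be Haar null. In Section \ref{s:stable} we describe the random tuples of automorphisms of stable structures, and in Section \ref{s:NIP} we prove the converse. Section \ref{s:AC} deals with automatic continuity.

\section{Preliminaries and notations}\label{s:prel}

We refer to \cite{Kechris} for descriptive set theory and to \cite{Pillay} for stability theory. Conjugacy classes in $G^n$ are Borel, being orbits of a continuous action of a Polish group. The pointwise stabiliser of a set $A$ in $G$ is denoted by $G_{(A)}$.

Following \cite{auto}, a subset $A$ of a Polish group is \emph{compact catcher} if it contains a two-sided translate of each compact set. It is \emph{compact biter} if each non-empty compact set has a non-empty relatively open subset with a two-sided translate in $A$. Compact biter sets are not Haar null \cite[Section 2]{auto}.

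\subsection{Countably categorical structures}

Let $M$ be a countably infinite $\omega$-categorical structure in a countable language and let $G=\aut(M)$. The group $G$ acts on the countable set $M^{eq}$ of imaginary elements, and $\acl$ and $\dcl$ are always computed in $M^{eq}$. An open subgroup of $G$ has finitely many orbits on each sort, and hence finitely many double cosets. Let
\[
\cA=\{\acl(X):X\subset M^{eq}\text{ is finite}\}.
\]
For $A,B\in\cA$ we write $AB$ for the \emph{join} $\acl(A\cup B)$. A \emph{partial automorphism} is the restriction of an element of $G$ to a member of $\cA$. The next notion goes back to Lascar \cite{Lascar}.

\begin{definition}
$M$ is \emph{$G$-finite} if $G_{(A)}$ is open for every $A\in\cA$.
\end{definition}

Equivalently, every member of $\cA$ is the definable closure of a finite tuple. All $\omega$-stable $\omega$-categorical structures are $G$-finite (see \cite{Hr,HHLS}). These include the stable structures that are homogeneous in a finite relational language.

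If $M$ is $G$-finite, then there are only countably many partial automorphisms, and the realisations in $M^{eq}$ of a complete type over $A\in\cA$ in finitely many variables form a single non-empty $G_{(A)}$-orbit. In a stable theory, types over algebraically closed sets are stationary. So the usual properties of non-forking independence take the following form.

\begin{fact}\label{f:ind}
Let $M$ be stable and $G$-finite, and let $A,B,C,D\in\cA$.
\begin{enumerate}[label=\textup{(I\arabic*)}]
\item\label{I1} The relation $\ind$ is $G$-invariant and symmetric, and $A\ind_BC$ if and only if $A\ind_BBC$.
\item\label{I2} $A\ind_BCD$ if and only if $A\ind_BC$ and $A\ind_{BC}D$.
\item\label{I3} There is $g\in G_{(B)}$ with $g(A)\ind_BC$.
\item\label{I4} Let $p$ and $q$ be partial automorphisms with domains $A\supset B$ and $C\supset B$ that agree on $B$. If $A\ind_BC$ and $p(A)\ind_{p(B)}q(C)$, then $p\cup q$ extends to an element of $G$.
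\end{enumerate}
\end{fact}

The next standard consequence of stability is the source of our witness measures. Let $\|A\|$ be the least $\ell$ such that $A\subset\acl(e)$ for some $e\in M^\ell$. This quantity is $G$-invariant, and $\|AB\|\le\|A\|+\|B\|$.

\begin{lemma}\label{l:morley}
Let $M$ be stable and $G$-finite, let $q$ be a partial automorphism with range $B$, and let $Q=\acl(\dom q\cup\{m\})$, where $m\in M$. For all $\ell\in\omega$ and $\varepsilon>0$ there are partial automorphisms $q^1,\dots,q^N\supset q$ with domain $Q$ such that for every $D\in\cA$ with $\|D\|\le\ell$, the relation $q^j(Q)\ind_BD$ fails for at most $\varepsilon N$ indices $j$.
\end{lemma}

\begin{proof}
Let $r$ be the image of $\tp(m/\dom q)$ under $q$, and let $c_1,c_2,\ldots\in M$ be realisations of $r$ that are independent over $B$. We claim that there is a $d$ such that every $e\in M^\ell$ forks over $B$ with at most $d$ of the $c_j$.

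There are finitely many types over $B$ in $\ell+1$ variables, so ``$x$ forks with $y$ over $B$'' is expressed by a formula. By stationarity, all independent sequences of realisations of $r$ of a given length have the same type over $B$. If the claim fails, compactness therefore gives, in an elementary extension, such a sequence $(c'_j)_{j<\omega_1}$ and a tuple $e$ forking with each $c'_j$ over $B$. By local character there is a countable $J\subset\omega_1$ such that $e$ is independent from the whole sequence over $B\cup\{c'_j:j\in J\}$. By transitivity, $c'_j\ind_Be$ for $j\notin J$, a contradiction.

Now take $N>d/\varepsilon$ and choose $q^j$ with $q^j(m)=c_j$.
\end{proof}

In the other direction we will use a theorem of Simon.

\begin{theorem}[Simon, \cite{Simon}]\label{t:simon}
Every unstable $\omega$-categorical NIP structure interprets an infinite linear order, using finitely many parameters.
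\end{theorem}

\subsection{Christensen's random products revisited}

In this subsection $G$ is an arbitrary Polish group. Infinite random products as witnesses are due to Christensen, and were developed further by Rosendal \cite{Ros09,Ros19}. We need a version that allows translations on both sides. A \emph{length function} is a map $\ell:G\to[0,\infty)$ with $\ell(1)=0$, $\ell(g^{-1})=\ell(g)$ and $\ell(gh)\le\ell(g)+\ell(h)$. We call $W\subset G$ \emph{countably syndetic} if $1\in W=W^{-1}$ and countably many left (equivalently, right) translates of $W$ cover $G$.

\begin{lemma}\label{l:products}
Let $B\subset G$ be a Borel set that is not Haar null.
\begin{enumerate}
\item\label{pr1} If $W\supset B$ is countably syndetic, then $W^8$ is a neighbourhood of $1$.
\item\label{pr2} A length function that is bounded on $B$ is bounded on a neighbourhood of $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
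Fix a complete compatible metric $d$. In both parts we recursively choose finitely supported probability measures $\nu_1,\nu_2,\dots$. Let $F_j$ be the finite set of products $x_1\cdots x_{j-1}$ with $x_i$ in the support of $\nu_i$. The measure $\nu_j$ will be supported in the open neighbourhood
\[
O_j=\{x:d(px,p)<2^{-j}\text{ for all }p\in F_j\}
\]
of $1$. If the $x_j$ are independent with distributions $\nu_j$, then $h=x_1x_2\cdots$ converges. Its distribution is not a witness for $B$, so for some $u,v\in G$ the event $uhv\in B$ has positive probability. Conditioned on suitable values of finitely many $x_i$, it has probability greater than $2/3$. By Fubini's theorem, for every large enough $j$ there are $p\in F_j$ and $z\in G$ such that
\begin{equation}\label{e:section}
\nu_j(\{x:upxz\in B\})>2/3.
\end{equation}

\eqref{pr1} Suppose that $W^8$ is not a neighbourhood of $1$, and put $P=W^2$. We claim that for every finite $F\subset G$ and every open $O\ni1$ there is a finitely supported probability measure $\nu$ on $O$ with
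\begin{equation}\label{e:spread}
\nu(\{x:cx\in Pz\})\le2/3\quad\text{for all }c\in F,\ z\in G.
\end{equation}
Start with the point mass at $1$ and treat the elements of $F$ one by one. Suppose that the current $\nu$ violates \eqref{e:spread} for the next element $c$ and some $z$. Pick $y$ with $zyz^{-1}\notin P^4$, so close to $1$ that $xy\in O$ for all $x$ in the support of $\nu$. Let $\nu'$ be the average of $\nu$ and its right translate by $y$. The bounds already achieved remain valid for $\nu'$. Both $\{x:cx\in Pz\}$ and $\{x:cx\in Pzy\}$ have $\nu'$-measure greater than $1/3$, and no set $Pz'$ meets both $Pz$ and $Pzy$. So $\nu'$ satisfies \eqref{e:spread} for $c$ as well, which proves the claim.

Write $G=\bigcup_mWc_m$, and let $\nu_j$ satisfy \eqref{e:spread} for $O=O_j$ and $F=\{c_mp:m\le j,\ p\in F_j\}$. If $u\in Wc_m$, then $upxz\in B$ implies $c_mpx\in Pz^{-1}$. Hence \eqref{e:section} fails for all $j\ge m$, a contradiction.

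\eqref{pr2} Suppose that $\ell\le b$ on $B$, but $\ell$ is unbounded on every neighbourhood of $1$. Choose $y_j\in O_j$ with $\ell(y_j)>j+2\max_{F_j}\ell$, and let $\nu_j$ be uniform on $\{1,y_j\}$. By \eqref{e:section}, both $upz$ and $upy_jz$ are in $B$. Thus $\ell(y_j)\le2b+2\ell(u)+2\ell(p)$, which is false for large $j$.
\end{proof}

\section{Characterisation of the non-Haar null conjugacy classes for stable structures}\label{s:stable}

Throughout this section $M$ is $\omega$-categorical, stable and $G$-finite, $G=\aut(M)$, and $n\ge1$ is fixed. Let $S=\{\pm1,\dots,\pm n\}$ and let $(s_k,m_k)_{k\in\omega}$ enumerate $S\times M$.

A \emph{system} $\sigma=(C;p_1,\dots,p_n)$ consists of a set $C\in\cA$, its \emph{base}, and partial automorphisms $p_i$ whose domains and ranges lie in $C$. We put $p_{-i}=p_i^{-1}$. There are countably many systems, and $G$ acts on them by $g\sigma=(g(C);gp_1g^{-1},\dots,gp_ng^{-1})$.

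\begin{definition}
A \emph{move} changes a system in one of the following two ways.
\begin{enumerate}
\item An \emph{enlargement} keeps the maps and replaces $C$ by some $C'\in\cA$ with $C\subset C'$. It is \emph{$m$-rich} if every $G_{(C)}$-orbit on $M^m$ contains a tuple from $C'$.
\item Let $s\in S$ and let $X\in\cA$ satisfy $\dom p_s\subset X\subset C$. A \emph{free $s$-move with domain $X$} extends $p_s$ to a partial automorphism $p'_s$ with domain $X$ such that
\[
p'_s(X)\ind_{\ran p_s}C,
\]
and replaces $C$ by the join of $C$ and $p'_s(X)$.
\end{enumerate}
\end{definition}

Trivial moves are allowed. We write $\sigma\to\tau$ if one move leads from $\sigma$ to $\tau$, and $\sigma\to^*\tau$ if finitely many moves do. These relations are $G$-invariant.

\begin{definition}
A sequence $\sigma_0\to\sigma_1\to\cdots$ is \emph{complete} if it contains infinitely many $m$-rich enlargements for every $m$, and for each $i\le n$ the union of the $i$th maps is an automorphism $f_i$. We then call $(f_1,\dots,f_n)$ a \emph{free completion} of $\sigma_0$. A tuple is \emph{good} if it is a free completion of some system.
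\end{definition}

In other words, after an arbitrary beginning, each new image or preimage is chosen independent from everything that has been seen. We can now state the classification.

\begin{theorem}\label{t:stable}
Let $M$ be $\omega$-categorical, stable and $G$-finite, and let $n\ge1$. Then almost every element of $\aut(M)^n$ is good. The good tuples form countably many conjugacy classes, and these are exactly the non-Haar null classes. In particular, $\aut(M)$ has $\DM_n$.

Moreover, all of these classes are compact biter. If $\aut(M)$ fixes $\acl(\emptyset)$ pointwise, then exactly one of them is compact catcher.
\end{theorem}

Here are two examples. If $M$ is a pure set, then the members of $\cA$ correspond to the finite sets. In the graph with edges $(x,p_i(x))$, a free move attaches new leaves and an enlargement adds isolated vertices. So a tuple of permutations has a non-Haar null class if and only if its graph has infinitely many components and becomes a forest after the deletion of finitely many edges. For $n=1$ this is the result of \cite{DM}.

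If $M$ is a vector space over a finite field $\F$, then the members of $\cA$ correspond to the finite subspaces. A tuple turns $M$ into a module over the group algebra $R$ of the free group on $t_1,\dots,t_n$. A system presents the quotient of $R\otimes_\F C$ by the relations $t_i\otimes a=1\otimes p_i(a)$, and every finitely presented module arises in this way. A free move does not change this module, while an enlargement adds a free summand. So the non-Haar null classes correspond to the modules $P\oplus R^{(\omega)}$ with $P$ finitely presented.

We split Theorem \ref{t:stable} into three propositions.

\begin{proposition}\label{p:unique}
Any two free completions of a system are conjugate.
\end{proposition}

\begin{proposition}\label{p:biter}
The free completions of any system form a compact biter set. This set is compact catcher if $G$ fixes the base of the system pointwise.
\end{proposition}

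\begin{proposition}\label{p:measure}
There is a compactly supported Borel probability measure $\mu$ on $G^n$ such that the following holds for all $u,v\in G^n$. For $\mu$-almost every $h$ the tuple $uhv$ is good, and with probability at least $1/2$ it is a free completion of a system with base $\acl(\emptyset)$.
\end{proposition}

Independent extensions of partial automorphisms are a familiar tool, see for instance \cite{TZ,KS,NS}. The proof of Proposition \ref{p:unique} is a Fra\"iss\'e type argument (compare \cite{Kubis}), and it rests on the fact that moves can be amalgamated.

\begin{lemma}\label{l:diamond}
Let $\sigma\to\tau_1$ and $\sigma\to\tau_2$, and let $C,C_1,C_2$ be the bases of $\sigma,\tau_1,\tau_2$. There are $g\in G_{(C)}$ and a system $\rho$ such that $g\tau_1\to\rho$, $\tau_2\to\rho$, and the following hold.
\begin{enumerate}
\item If $\sigma\to\tau_1$ is an enlargement, then $\tau_2\to\rho$ is the enlargement to $g(C_1)C_2$.
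\item If $\sigma\to\tau_1$ is a free $s$-move with domain $X_1$, then $\tau_2\to\rho$ is a free $s$-move whose domain is the join of $X_1$ and the domain of the $s$th map of $\tau_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Case 1: both moves are free $s$-moves for the same $s$.} Let their domains be $X_1$ and $X_2$. Note that two free $s$-moves from $\sigma$ with equal domains differ by an element of $G_{(C)}$: if $p'$ and $p''$ are the two extensions of $p_s$, apply \ref{I4} to $p''(p')^{-1}$ and $\id_C$.

Let $\sigma\to\rho$ be a free $s$-move with domain $X_1X_2$, and call the extended map $p$. Restricting $p$ to $X_j$ gives a free $s$-move $\sigma\to\tau'_j$. By \ref{I1} and \ref{I2} we have $p(X_1X_2)\ind_{p(X_j)}Cp(X_j)$, so $\tau'_j\to\rho$ is a free $s$-move too. Moving $\rho$ by an element of $G_{(C)}$ we can arrange $\tau'_2=\tau_2$, and then $\tau'_1=g\tau_1$ for some $g\in G_{(C)}$.

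In the remaining cases we use \ref{I3} to choose $g$, and rename $g\tau_1$ as $\tau_1$, so that $C_1\ind_CC_2$. The base of $\rho$ will be $C_1C_2$. If $\sigma\to\tau_1$ is a free $s$-move that changes the range of $p_s$ from $B$ to $Y_1$, then $Y_1\ind_BC$ and $Y_1\ind_CC_2$. Hence
\begin{equation}\label{e:trans}
Y_1\ind_BC_2.
\end{equation}
The same holds with the roles of the two moves exchanged.

\emph{Case 2: the moves are a free $s$-move and a free $(-s)$-move.} Let $p_s:A\to B$. The first move extends $p_s$ to a map $X_1\to Y_1$ and the second extends it to a map $Y_2\to X_2$, where $X_1,X_2\subset C$. By \eqref{e:trans} and its counterpart, $Y_1\ind_BX_2$ and $X_1\ind_AY_2$. So by \ref{I4} these two maps have a common extension $X_1Y_2\to Y_1X_2$. We take it as the $s$th map of $\rho$ and keep the maps $p_t$ for $t\neq\pm s$. From \eqref{e:trans} we get $Y_1X_2\ind_{X_2}C_2$, so $\tau_2\to\rho$ is a free $s$-move with domain $X_1Y_2$. Symmetrically, $\tau_1\to\rho$ is a free $(-s)$-move.

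\emph{Case 3: neither of the above.} Then no map is changed by both moves, and we let $\rho$ carry both changes. An enlargement of $\sigma$ becomes the enlargement to $C_1C_2$, and a free move remains free by \eqref{e:trans}.
\end{proof}

\begin{lemma}\label{l:absorb}
Let $(\sigma_k)$ be a complete sequence with bases $C_k$, and let $\sigma_k\to^*\tau$. Then there are $g\in G_{(C_k)}$ and $l\ge k$ with $g\tau\to^*\sigma_l$.
\end{lemma}

\begin{proof}
First let $\sigma_k\to\tau$ be a single move. Put $\tau_k=\tau$. Given $\sigma_j\to\tau_j$, Lemma \ref{l:diamond} provides $g_j\in G_{(C_j)}$ and $\tau_{j+1}$ with $g_j\tau_j\to\tau_{j+1}$ and $\sigma_{j+1}\to\tau_{j+1}$. Thus for every $j\ge k$ there is $g\in G_{(C_k)}$ with $g\tau\to^*\tau_j$.

If $\sigma_k\to\tau$ is a free $s$-move with domain $X$, choose $j$ so large that the $s$th map of $\sigma_j$ is defined on $X$. Then $\sigma_j\to\tau_j$ is trivial, so $\tau_j=\sigma_j$. If $\sigma_k\to\tau$ is an enlargement, then for some $m$ the base of $\tau$ lies in $\acl(C_k\cup c_k)$ with $c_k\in M^m$. By induction, the base of $\tau_j$ lies in $\acl(C_j\cup c_j)$ for some $c_j\in M^m$. Choose $j$ such that $\sigma_j\to\sigma_{j+1}$ is an $m$-rich enlargement. Some $g'\in G_{(C_j)}$ moves $c_j$ into $C_{j+1}$, and then $g'\tau_j\to\sigma_{j+1}$.

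In general we use induction on the number $r$ of moves. Let $\sigma_k\to\tau'$, where $r-1$ moves lead from $\tau'$ to $\tau$. By the above, after applying an element of $G_{(C_k)}$ we may assume that $\tau'\to^*\sigma_j$ for some $j\ge k$. Repeated use of Lemma \ref{l:diamond} completes the two chains starting at $\tau'$ to a rectangle. This gives an automorphism $g$ fixing the base of $\tau'$ pointwise and a system $\rho$ such that $g\tau\to^*\rho$ and $r-1$ moves lead from $\sigma_j$ to $\rho$. Now apply the induction hypothesis to $\sigma_j$ and $\rho$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:unique}]
Let $(\sigma_k)$ and $(\sigma'_k)$ be complete sequences with bases $C_k$ and $C'_k$, and with $\sigma_0=\sigma'_0$. Suppose that $g\sigma_k\to^*\sigma'_l$. At the start this holds with $g=1$ and $k=l=0$.

Since $\sigma_k\to^*g^{-1}\sigma'_l$, Lemma \ref{l:absorb} gives $e\in G_{(C_k)}$ and $k'>k$ with $eg^{-1}\sigma'_l\to^*\sigma_{k'}$, that is, $\sigma'_l\to^*ge^{-1}\sigma_{k'}$. Applied to the other sequence, the lemma gives $e'\in G_{(C'_l)}$ and $l'>l$ such that $g'=e'ge^{-1}$ satisfies $g'\sigma_{k'}\to^*\sigma'_{l'}$. As $g(C_k)\subset C'_l$, the map $g'$ agrees with $g$ on $C_k$. Moreover, $g'(C_{k'})\supset C'_l$.

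Iterating this step, we obtain an increasing sequence of partial automorphisms $g|_{C_k}$ whose union is an automorphism. It carries the maps of each $\sigma_k$ into the maps of some $\sigma'_l$, so it conjugates the first completion to the second.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:biter}]
Let $\sigma=(C;p_1,\dots,p_n)$ and let $K\subset G^n$ be compact and non-empty. By $G$-finiteness, the restrictions $h_i|_{\dom p_i}$ are constant on a non-empty relatively clopen subset of $K$. If $G$ fixes $C$ pointwise, we can take this subset to be $K$. Passing to the subset and translating it on the left, we may assume that $h_i\supset p_i$ for all $h\in K$ and $i\le n$. We construct $g\in G^n$ such that $gh$ is a free completion of $\sigma$ for every $h\in K$. Note that for $A\in\cA$ the families $\{h_i(A):h\in K\}$ and $\{h_i^{-1}(A):h\in K\}$ are finite, since $G_{(A)}$ is open.

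We approximate $g_i$ by partial automorphisms $\gamma_i$, starting with the identity of $\ran p_i$. For $h\in K$ let $p_i^h=\gamma_ih_i$, with domain $h_i^{-1}(\dom\gamma_i)$. Between the steps we will have a set $C\in\cA$, not depending on $h$, such that $(C;p^h_1,\dots,p^h_n)$ is a system for every $h\in K$. Initially all these systems equal $\sigma$. Step $k$ has two cases.

\emph{Case 1: $s_k=i>0$.} Let $B=\ran\gamma_i$ and $D=\acl(\dom\gamma_i\cup\{m_k\})$. Make a $k$-rich enlargement, after which $C$ contains $h_i^{-1}(D)$ for all $h\in K$. By \ref{I3} we can extend $\gamma_i$ to $D$ so that $\gamma_i(D)\ind_BC$. Replace $C$ by its join with $\gamma_i(D)$. For every $h$ this is a free $i$-move.

\emph{Case 2: $s_k=-i<0$.} Let $A=\dom\gamma_i$ and $D=\acl(\ran\gamma_i\cup\{m_k\})$. Make a $k$-rich enlargement, after which $C$ contains $D$. Let $E$ be the join of the sets $h_i(C)$ for $h\in K$, and extend $\gamma_i^{-1}$ to $D$ so that $\gamma_i^{-1}(D)\ind_AE$. Then
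\[
h_i^{-1}\gamma_i^{-1}(D)\ind_{h_i^{-1}(A)}C,
\]
so for every $h$ we have made a free $(-i)$-move. Only finitely many bases result from these moves, and we enlarge each of them to their join.

Finally, let $g_i$ be the union of the maps $\gamma_i$. It is an automorphism, and for every $h\in K$ we have produced a complete sequence leading from $\sigma$ to $gh$.
\end{proof}

The witness measure comes from a random back-and-forth construction and the Borel--Cantelli lemma, as in \cite{DM,auto}. Here the random choices are made along independent sequences, and this allows us to control the whole conjugacy class.

\begin{proof}[Proof of Proposition \ref{p:measure}]
There are numbers $t(\ell,m)$ such that every $C\in\cA$ with $\|C\|\le\ell$ has an $m$-rich enlargement $C'$ with $\|C'\|\le t(\ell,m)$. Indeed, $G$ has finitely many orbits of tuples $e\in M^\ell$, and each open group $G_{(\acl(e))}$ has finitely many orbits on $M^m$. Define
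\[
\ell_0=0,\qquad\ell'_k=t(\ell_k,k)+k+1,\qquad\ell_{k+1}=\ell'_k+k+1.
\]

We build random partial automorphisms $q_s$ for $s\in S$, with $q_{-s}=q_s^{-1}$, starting from the identity of $\acl(\emptyset)$. At step $k$ let $s=s_k$, $B_k=\ran q_s$ and $Q_k=\acl(\dom q_s\cup\{m_k\})$. By induction, $\|Q_k\|\le k+1$. Apply Lemma \ref{l:morley} with $\ell=\ell'_k$ and $\varepsilon=2^{-k-2}$, and replace $q_s$ by one of the resulting extensions $q^1,\dots,q^N$, chosen uniformly at random. The unions of the maps $q_i$ form a tuple $h\in G^n$. It depends continuously on the sequence of choices, and there are finitely many options at each step. So its distribution $\mu$ has compact support.

Fix $u,v\in G^n$. Put $u_{-i}=v_i^{-1}$ and $v_{-i}=u_i^{-1}$, and follow the construction with the maps $p_s=u_sq_sv_s$. These satisfy $p_{-s}=p_s^{-1}$ and approximate $uhv$. We supply them with bases. Let $C_0=\acl(\emptyset)$. Suppose that before step $k$ we have a system with base $C_k$, where $\|C_k\|\le\ell_k$, and let $s=s_k$. As a function of the earlier random choices only, select a $k$-rich enlargement $C'_k$ of $C_k$ that contains $v_s^{-1}(Q_k)$ and satisfies $\|C'_k\|\le\ell'_k$. Once $q^j$ has been chosen, let $C_{k+1}$ be the join of $C'_k$ and $u_sq^j(Q_k)$. Then $\|C_{k+1}\|\le\ell_{k+1}$.

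By invariance, the passage from the system with base $C'_k$ to the system with base $C_{k+1}$ is a free $s$-move provided that
\[
q^j(Q_k)\ind_{B_k}u_s^{-1}(C'_k).
\]
As $\|u_s^{-1}(C'_k)\|\le\ell'_k$, this fails with probability at most $2^{-k-2}$. So almost surely there are only finitely many failures, and the systems after the last failure form a complete sequence for $uhv$. With probability at least $1/2$ there is no failure at all.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:stable}]
The set of good tuples is conjugacy invariant. By Proposition \ref{p:unique} it consists of countably many classes, so it is Borel. Its complement is Haar null by Proposition \ref{p:measure}. Each of its classes is compact biter, and hence non-Haar null, by Propositions \ref{p:unique} and \ref{p:biter}.

If $G$ fixes $\acl(\emptyset)$ pointwise, there is just one system with this base. The class of its free completions is compact catcher by Proposition \ref{p:biter}. By Proposition \ref{p:measure} this class meets every translate of the support of $\mu$, so no other class is compact catcher.
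\end{proof}

\begin{remark}
Propositions \ref{p:unique} and \ref{p:biter} use stability only through \ref{I1}--\ref{I4}. Their proofs apply verbatim to an $\omega$-categorical Fra\"iss\'e limit with a stationary independence relation in the sense of Tent and Ziegler \cite{TZ}, with $\cA$ the family of finite substructures. For the automorphism group of such a structure, the union of the compact biter classes is therefore dense in every dimension. Examples are the random graph, the Henson graphs, the generic partial order and the atomless Boolean algebra.
\end{remark}

\section{Characterisation of stability among NIP structures}\label{s:NIP}

We now turn to the converse of Theorem \ref{t:stable}.

\begin{theorem}\label{t:NIP}
Let $M$ be an $\omega$-categorical NIP structure. Then the following are equivalent:
\begin{enumerate}
\item\label{n1} $M$ is stable and $G$-finite,
\item\label{n2} $\aut(M)$ has $\DM_n$ for every $n\ge1$,
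\item\label{n3} $\aut(M)$ has $\DM_n$ for some $n\ge2$.
\end{enumerate}
\end{theorem}

\begin{corollary}
An NIP structure that is homogeneous in a finite relational language is stable if and only if countably many conjugacy classes cover almost every pair of its automorphisms.
\end{corollary}

For the rest of this section $M$ is an arbitrary $\omega$-categorical structure and $G=\aut(M)$. The NIP assumption enters only in the last step.

\begin{lemma}\label{l:open}
If $G$ has $\DM_n$, then so does every open subgroup $V$ of $G$. If moreover $n\ge2$, then $M$ is $G$-finite.
\end{lemma}

\begin{proof}
Let $\cC\subset G^n$ be a countable union of classes and let $\mu$ be a witness for its complement. After a translation we have $\mu(V^n)>0$, and the normalised restriction of $\mu$ is a witness for $V^n\setminus\cC$ in $V^n$. Since $V$ has countable index, $\cC\cap V^n$ is a countable union of $V$-classes.

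Now let $n\ge2$, let $X\subset M^{eq}$ be finite, and put $V=G_{(X)}$ and $A=\acl(X)$. The group $P$ of elementary permutations of $A$ that fix $X$ pointwise is profinite. For each $m$ there are only finitely many types of tuples from $M^m$ over $A$, because there are finitely many $X$-definable equivalence relations on $M^m$. So these types are isolated, and a back-and-forth argument shows that the restriction map $\pi:V\to P$ is onto. Its kernel is $G_{(A)}$, so it suffices to show that $P$ is finite.

Suppose it is not. The image of a class in $P^n$ under a finite quotient map $P\to Q$ has at most $|Q|$ elements out of $|Q|^n$. So all classes in $P^n$ have Haar measure zero. Let $\cC'\subset V^n$ be a countable union of $V$-classes and let $\nu$ be any Borel probability measure on $V^n$. Then $\pi(\cC')$ has Haar measure zero, so by Fubini's theorem and the surjectivity of $\pi$ there is $u\in V^n$ with $\nu(u\cC')=0$. Thus $\nu$ is not a witness for the complement of $\cC'$. This contradicts $\DM_n$ for $V$.
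\end{proof}

The next definition isolates a feature shared by $(\Q,<)$ and the random graph. The set $L_D$ should be thought of as the set of points far from $D$.

\begin{definition}\label{d:flexible}
Let $V\le G$ be open, and let $L\subset M^{eq}$ and $R\subset L^2$ be $V$-invariant. We call $R$ \emph{flexible} if there are non-empty sets $L_D\subset L$, indexed by the finite sets $D\subset M$, such that for all finite $D\subset E\subset M$ and all finite $X,Y\subset L_D$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{Fa} $L_E\subset L_D$, and $v(L_D)=L_{v(D)}$ for all $v\in V$;
\item\label{Fb} there is $v\in V_{(D)}$ with $v(X)\subset L_E$;
\item\label{Fc} there are $v,v'\in V_{(D)}$ with $v(X)\times Y\subset R$ and $(v'(X)\times Y)\cap R=\emptyset$.
\end{enumerate}
\end{definition}

The edge relations of the random graph and of the random tournament are flexible, with $V=G$ and $L_D=M\setminus D$. So is the generic partial order, where $L_D$ consists of the points incomparable with all points of $D$.

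\begin{lemma}\label{l:order}
If $M$ interprets an infinite linear order with parameters, then it has a flexible relation.
\end{lemma}

\begin{proof}
Let $V$ be the stabiliser of the parameters, let $L$ be an infinite $V$-orbit in the order, and let $R$ be the strict order on $L$. Since $V$ is transitive on $L$, there is no greatest element. The group $V_{(D)}$ has finitely many orbits on $L$. Let $L_D$ consist of the points lying strictly above all those orbits that are bounded from above. This is a non-empty final segment of $L$, and \ref{Fa} is clear.

The $V_{(D)}$-orbit of each point of $L_D$ is cofinal in $L$. So we can move $\min X$ into $L_E$, which gives \ref{Fb}. We can also move $\min X$ above $\max Y$. Finally, we can move $\min Y$ above $\max X$, and the inverse of this automorphism moves $X$ below $Y$. This gives \ref{Fc}.
\end{proof}

The freedom available near the end of an order also underlies Hodkinson's proof that $\aut(\Q,<)$ has no co-meagre class of pairs (see \cite{Truss07}). We have to exploit it for all members of a compact set at once.

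\begin{proposition}\label{p:flexible}
If $M$ has a flexible relation, then $G$ fails $\DM_n$ for every $n\ge2$.
\end{proposition}

\begin{proof}
Let $V,L,R$ and the sets $L_D$ be as in Definition \ref{d:flexible}. For $\alpha\in2^\omega$ let $P_\alpha$ be the set of those $f\in V^n$ for which some $a\in L$ satisfies
\[
(f_2f_1^k(a),f_1^k(a))\in R\iff\alpha(k)=1\qquad\text{for all }k\in\omega.
\]
These sets are invariant under conjugation by $V$. Each tuple lies in only countably many of them, since $L$ is countable. So every countable union of $V$-classes is disjoint from some $P_\alpha$. By Lemma \ref{l:open} it remains to prove the following.

\begin{claim}
Every $P_\alpha$ is compact catcher in $V^n$.
\end{claim}

Let $K\subset V$ be compact with $1\in K=K^{-1}$. For a finite set $X$, the set $KX=\{h(x):h\in K,\ x\in X\}$ is finite. If $h\in K$ and $D\subset M$ is finite, then $D\subset h(KD)$, and hence
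\begin{equation}\label{e:far}
h(L_{KD})\subset L_D.
\end{equation}
Fix $a\in L_\emptyset$ and an enumeration $(m_k)$ of $M$. We build increasing maps $\gamma_1,\gamma_2$, which are restrictions of elements of $V$ to finite subsets of $M$, and finite sets $X_k\subset L$. Before step $k$ we will have
\begin{equation}\label{e:hyp}
KX_k\subset L_{\dom\gamma_1}\cap L_{\dom\gamma_2}\quad\text{and}\quad X_k\subset L_{\ran\gamma_2}.
\end{equation}
We begin with empty maps and $X_0=\{a\}$.

At step $k$ we first extend $\gamma_2$. Any $g\in V$ extending it satisfies $g(KX_k)\subset L_{\ran\gamma_2}$. By \ref{Fc} we can choose such a $g$ so that $g(KX_k)\times X_k$ is contained in $R$ if $\alpha(k)=1$, and is disjoint from $R$ if $\alpha(k)=0$. Let the new $\gamma_2$ be a larger finite restriction of $g$ with $m_k\in\dom\gamma_2\cap\ran\gamma_2$ and $KX_k\subset\dcl(\dom\gamma_2)$.

Next let $B=\ran\gamma_1\cup\{m_k\}$. By \eqref{e:hyp} and \ref{Fb} there is $g\in V$ extending $\gamma_1$ with $g(KX_k)\subset L_B$. Choose a finite $D\subset M$ with $g^{-1}(B)\cup\{m_k\}\subset D$ and $KX_k\subset\dcl(D)$, and let
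\[
E=B\cup K(D\cup\dom\gamma_2)\cup\ran\gamma_2.
\]
By \ref{Fb} there is $v\in V_{(B)}$ with $vg(KX_k)\subset L_E$. Let the new $\gamma_1$ be $vg|_D$, and let $X_{k+1}=vg(KX_k)$. The new map extends the old one and has $m_k$ in its domain and range. By \eqref{e:far}, condition \eqref{e:hyp} holds for $k+1$.

Let $g_1,g_2\in V$ be the unions of these maps. If $h_1,h_2\in K$ and $f_i=g_ih_i$, then $f_1^k(a)\in X_k$ by induction, and $f_2f_1^k(a)\in g_2(KX_k)$. Therefore $(g_1,g_2,1,\dots,1)K^n\subset P_\alpha$. Every compact subset of $V^n$ lies in such a set $K^n$, so the claim and the proposition follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:NIP}]
Theorem \ref{t:stable} gives \eqref{n1}$\Rightarrow$\eqref{n2}, and \eqref{n2}$\Rightarrow$\eqref{n3} is trivial. Assume \eqref{n3}. Then $M$ is $G$-finite by Lemma \ref{l:open}. By Lemma \ref{l:order} and Proposition \ref{p:flexible} it interprets no infinite linear order, so it is stable by Theorem \ref{t:simon}.
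\end{proof}

\section{Ample randoms and automatic continuity}\label{s:AC}

In this section $G$ is an arbitrary Polish group. We show that ample randoms have group theoretic consequences of the same kind as ample generics.

\begin{theorem}\label{t:AC}
Let $G$ be a Polish group with ample randoms.
\begin{enumerate}
\item\label{ac1} If $W\subset G$ is countably syndetic, then $W^{64}$ is a neighbourhood of $1$. Consequently, every homomorphism from $G$ to a separable topological group is continuous, and every subgroup of countable index is open.
\item\label{ac2} Every length function on $G$ is bounded on a neighbourhood of $1$. Consequently, $G$ is not the union of an increasing sequence of non-open subgroups.
\end{enumerate}
\end{theorem}

The first statement in \eqref{ac1} is the Steinhaus property of Rosendal and Solecki, who showed that it implies automatic continuity \cite{RS}. The remaining consequences follow by taking $W$ to be the subgroup, and by considering the length function $\ell(g)=\min\{k:g\in H_k\}$ of a chain $(H_k)$.

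If $M$ is $\omega$-categorical, then open subgroups of $\aut(M)$ have finitely many double cosets, so a length function that is bounded near $1$ is bounded. Hence Theorems \ref{t:stable} and \ref{t:AC} give a measure theoretic proof of the following. For $\omega$-stable structures such results were obtained from generic automorphisms in \cite{HHLS,KR}.

\begin{corollary}
If $M$ is $\omega$-categorical, stable and $G$-finite, then $\aut(M)$ has the automatic continuity property, uncountable cofinality and Bergman's property.
\end{corollary}

\begin{remark}
One non-Haar null class in every dimension would not be enough. Let $F$ be the free group on $t_1,t_2,\dots$ and let $G=\Z_2^F\rtimes F$, where $F$ is discrete and acts by the shift. The Ornstein--Weiss map $a\mapsto(a+t_ia)_{i\le n}$ from $\Z_2^F$ to $(\Z_2^F)^n$ is onto, so the class of $(t_1,\dots,t_n)$ is open. Yet $\Z_2^F$ has a non-open subgroup of index two.
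\end{remark}

Call $f\in G^n$ \emph{typical} if its class is not Haar null, and regard the empty tuple as typical. Let $Z(f)$ be the common centraliser of the entries of $f$. As in \cite{HHLS,KR}, we will build a binary tree of conjugating elements. The arguments there depend on the Kuratowski--Ulam theorem, whose analogue fails for Haar null sets. The next two lemmas take its place.

\begin{lemma}\label{l:fibre}
If $f\in G^n$, $v\in G$ and $(f,v)$ is typical, then for every open $O\ni1$ the set $B=\{zvz^{-1}:z\in Z(f)\cap O\}$ is Borel and not Haar null.
\end{lemma}

\begin{proof}
The map $z\mapsto zvz^{-1}$ induces a continuous injection on the Polish space $Z(f)/Z(f,v)$, so $B$ is Borel by the Lusin--Souslin theorem. Countably many conjugates of $B$ cover the Borel set $B'=\{zvz^{-1}:z\in Z(f)\}$. So it suffices to show that $B'$ is not Haar null.

Suppose that $\nu$ is a witness for $B'$. The section of the class of $(f,v)$ over any point of $G^n$ is either empty or a conjugate of $B'$. Hence the product of a point mass on $G^n$ with $\nu$ is a witness for this class, a contradiction.
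\end{proof}

\begin{lemma}\label{l:extend}
Suppose that $G$ has ample randoms, $f\in G^n$ is typical and $W$ is countably syndetic. Then $(f,v)$ is typical for some $v\in W^4$.
\end{lemma}

\begin{proof}
Let $\mu$ be a witness for a Borel set containing all non-typical elements of $G^n\times G$. Its marginal on $G^n$ is not a witness for the class of $f$. So there are $g,g'\in G^n$ such that the set $\Omega$ of pairs $\xi=(h,x)$ for which $ghg'$ is conjugate to $f$ has positive $\mu$-measure. For each $\xi=(h,x)\in\Omega$ choose $a(\xi)\in G$ conjugating $ghg'$ to $f$, and put $b(\xi)=xa(\xi)^{-1}$. No measurability of these choices is needed.

For every $u\in G$, the tuple $(ghg',ux)$ is typical $\mu$-almost surely. Conjugating it by $a(\xi)$, we see that for every $u\in G$,
\begin{equation}\label{e:typical}
(f,\,a(\xi)\,u\,b(\xi))\text{ is typical for $\mu$-almost every }\xi\in\Omega.
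\end{equation}
Since $W$ is countably syndetic, there are $c,c'\in G$ such that
\[
\Omega'=\{\xi\in\Omega:a(\xi)\in Wc\text{ and }b(\xi)\in c'W\}
\]
has positive outer measure. Fix $\eta\in\Omega'$ and apply \eqref{e:typical} with $u=a(\eta)^{-1}b(\eta)^{-1}$. We obtain $\xi\in\Omega'$ such that $(f,v)$ is typical, where
\[
v=a(\xi)a(\eta)^{-1}\cdot b(\eta)^{-1}b(\xi)\in W^2W^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:AC}]
Both parts use the same scheme. Fix a complete compatible metric $d$. For $t\in2^{<\omega}$ we define a typical tuple $f_t\in G^{|t|}$ and an element $\varphi_t\in G$, starting with the empty tuple and $\varphi_\emptyset=1$. Given these, let
\[
O_t=\{z\in G:d(z\varphi_t,\varphi_t)<2^{-|t|}\}.
\]
In a way specified below, we choose $v_t$ such that $(f_t,v_t)$ is typical, and then $z_t\in Z(f_t)\cap O_t$. Put $v'_t=z_tv_tz_t^{-1}$ and
\[
f_{t0}=(f_t,v_t),\quad\varphi_{t0}=\varphi_t,\qquad f_{t1}=(f_t,v'_t),\quad\varphi_{t1}=z_t\varphi_t.
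\]
The tuple $f_{t1}$ is conjugate to $f_{t0}$, so it is typical too. For $\alpha\in2^\omega$ the limit $\varphi_\alpha=\lim_k\varphi_{\alpha|k}$ exists. Since centralisers are closed, $\varphi_\alpha\varphi_t^{-1}\in Z(f_t)$ whenever $t\subset\alpha$. If $t0\subset\alpha$ and $t1\subset\beta$, then
\[
\varphi_\beta\varphi_\alpha^{-1}=(\varphi_\beta\varphi_{t1}^{-1})\,z_t\,(\varphi_\alpha\varphi_{t0}^{-1})^{-1}.
\]
The first factor commutes with $v'_t$ and the last with $v_t$, so
\begin{equation}\label{e:conj}
v'_t=(\varphi_\beta\varphi_\alpha^{-1})\,v_t\,(\varphi_\beta\varphi_\alpha^{-1})^{-1}.
\end{equation}

\eqref{ac1} Suppose that $W^{64}$ is not a neighbourhood of $1$. By Lemma \ref{l:extend} we can choose $v_t\in W^4$. By Lemma \ref{l:products}\eqref{pr1}, every Borel subset of $W^8$ is Haar null. So by Lemma \ref{l:fibre} we can choose $z_t$ with $v'_t\notin W^8$. There are $\alpha\ne\beta$ such that $\varphi_\alpha$ and $\varphi_\beta$ lie in the same right translate of $W$, and we may assume that $t0\subset\alpha$ and $t1\subset\beta$ for some $t$. Then $\varphi_\beta\varphi_\alpha^{-1}\in W^2$, and \eqref{e:conj} gives $v'_t\in W^8$, a contradiction.

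\eqref{ac2} Suppose that the length function $\ell$ is unbounded on every neighbourhood of $1$. Choose $v_t$ by Lemma \ref{l:extend} with $W=G$. By Lemmas \ref{l:fibre} and \ref{l:products}\eqref{pr2} we can choose $z_t$ with $\ell(v'_t)>\ell(v_t)+|t|$. For some $m$ the set $\{\alpha:\ell(\varphi_\alpha)\le m\}$ is infinite, so two of its elements split at a node $t$ with $|t|>4m$. But \eqref{e:conj} gives $\ell(v'_t)\le\ell(v_t)+4m$. This contradiction completes the proof.
\end{proof}

\end{document}
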